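\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Hitting times of Bessel processes:\\ estimates uniform in the index\footnotetext{MS Classification: Primary 60J65; Secondary 60J60, 33C10.
{\it Key words and phrases}: Bessel process, first hitting time, dimension-free estimates, time inversion, hyperbolic Brownian motion.}}
\author{Claude}
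\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We estimate the density $q_x^{(\mu)}(t)$ of the time at which a Bessel process of index $\mu$, started at $x>1$, first reaches $1$. A single explicit expression bounds it from above and below, up to absolute constants, for all $\mu\in\R$, $x>1$ and $t>0$. In the estimate of Byczkowski, Ma\l{}ecki and Ryznar the constants depend on $\mu$. We also show that, after an explicit normalization, the density is a probability which is monotone in time and always lies between $1-x^{-1}$ and $1-x^{-2|\mu|}$; both bounds are optimal. Finally, we find the exact asymptotics of the density at every end of the parameter space, including $|\mu|\to\infty$ uniformly in $x$ and $t$. Dimension-free bounds follow for the hitting time of a ball by Brownian motion and for the Poisson kernel of a hyperbolic half-space.
\end{abstract}

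\section{Introduction}

The norm of Brownian motion in $\R^n$ is a {\it Bessel process} of index $n/2-1$, so hitting times of Bessel processes tell us when Brownian motion reaches a ball. The same random variables describe exponential functionals of {\it geometric Brownian motion} and the exit of {\it hyperbolic Brownian motion} from a half-space (see \cite{BR,BMR}). In these settings the index is a dimension or a drift. The aim of this paper is to obtain estimates which do not deteriorate when it varies.

Let $R^{(\mu)}$ be a Bessel process of index $\mu\in\R$, with law $\PP_x^{(\mu)}$ when started at $x>1$. Put
$$
T_1^{(\mu)}=\inf\{t>0:R^{(\mu)}_t=1\},\qquad q_x^{(\mu)}(t)=\frac{\PP_x^{(\mu)}(T_1^{(\mu)}\in dt)}{dt},\qquad \nu=|\mu| .
$$
Other levels below the starting point reduce to this one by scaling. Byczkowski, Ma\l{}ecki and Ryznar \cite{BMR} proved that, for $\mu\ne0$, the quotient of $q_x^{(\mu)}(t)$ by
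\begin{equation}\label{old}
\frac{x-1}{1+x^{2\mu}}\;\frac{e^{-(x-1)^2/2t}}{t^{3/2}}\;\frac{x^{2\nu-1}}{(t+x)^{\nu-1/2}}
\end{equation}
lies between two positive constants $c_1(\mu)$ and $c_2(\mu)$.\footnote{The arXiv version of \cite{BMR} has $t^{\nu-1/2}+x^{\nu-1/2}$ in the last denominator. This is equivalent to (\ref{old}) for $\nu\ge1/2$. For $\nu<1/2$ the lemmas of that paper give (\ref{old}).} They gave a separate formula for $\mu=0$. These constants cannot be made independent of $\mu$. Comparing the limits $t\to0$ and $t\to\infty$ for large $x$, one finds $c_2/c_1\ge 2^\nu\Gamma(\nu)/\sqrt{2\pi}$, which is unbounded both as $\nu\to0$ and as $\nu\to\infty$.

A different expression is therefore needed. Let $K_\nu$ be the modified Bessel function of the second kind, and define $H_\nu$ by
\begin{equation}\label{defH}
q_x^{(\mu)}(t)=\frac{e^{-(x^2+1)/2t}}{2t\,x^{\mu}K_\nu(x/t)}\;H_\nu(x/t,x).
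\end{equation}
The factor $H_\nu$ depends on $\mu$ only through $\nu$. Our main result is the following.

\begin{center}
{\bf Estimate of the density with absolute constants.}
\end{center}
For all $\mu\in\R$, $x>1$ and $t>0$,
$$
H_\nu(x/t,x)\approx\frac{\log x}{\log(ex+t)}+\theta^2\,(1\wedge\nu\theta\log x),\qquad \theta=\frac{\nu t}{\nu t+x}.
$$
Here the constants hidden in $\approx$ depend on nothing. The function $K_\nu$ in (\ref{defH}) may be replaced by the elementary expression (\ref{Kelem}), again with absolute constants.

The proof rests on the fact that $H_\nu$ is the probability that a certain diffusion stays above a straight line. This also gives inequalities with no unspecified constant.

\begin{center}
{\bf Monotonicity and optimal bounds.}
\end{center}
As $t$ runs from $0$ to $\infty$, the factor $H_\nu(x/t,x)$ moves monotonically from $1-x^{-1}$ to $1-x^{-2\nu}$. In particular, if $\sigma^{(n)}$ is the hitting time of the unit ball by Brownian motion in $\R^n$, $n\ge3$, started at $x$ with $|x|>1$, then for every $t>0$
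$$
1-\frac1{|x|}\le 2t\,|x|^{n/2-1}e^{(|x|^2+1)/2t}K_{n/2-1}\Big(\frac{|x|}{t}\Big)\,\frac{P^x(\sigma^{(n)}\in dt)}{dt}\le 1-\frac1{|x|^{n-2}} .
$$

Our third result, Theorem \ref{thm:asym}, gives the exact asymptotics of $H_\nu$ whenever $(\nu,x,t)$ leaves the compact subsets of $[0,\infty)\times[1,\infty)\times(0,\infty)$. For large $\nu$ it exhibits a transition at $t\approx\nu^{-4/3}$, $x-1\lesssim\nu^{-2/3}$, governed by the area under a three-dimensional Bessel bridge.

The closest earlier work after \cite{BMR} is that of Uchiyama \cite{U}, from which the normalization (\ref{defH}) is taken. He proved, for each fixed $\nu>0$, that $H_\nu\sim1-x^{-2\nu}$ as $t\to\infty$ uniformly in $x$, and as $x\to\infty$ uniformly in $t$. He also found the logarithmic counterpart for $\nu=0$. Asymptotics for fixed $\nu$ and $x$ were given by Hamana and Matsumoto \cite{HM}. Recently Chiba \cite{C} expanded the tail of $T_1^{(\mu)}$ to all orders for fixed $x$, and treated the crossover in which $\nu\to0$ with $\nu\log t$ of order one. For a fixed index, parts (b) and (c) of Theorem \ref{thm:asym} are contained in \cite{U} and \cite[Lemma 4]{BMR}. Part (b) adds uniformity in $x$ and $\nu$ jointly, down to $\nu=0$. As far as we know, the estimate with absolute constants, the monotonicity and the optimal bounds, and the uniform asymptotics for large index are new. Time inversion, which we use to obtain the straight line, is a classical tool \cite{Wat}; see \cite{AP,SY} for its use in boundary crossing problems. We do not compute numerical values of the absolute constants or rates in Theorem \ref{thm:asym}. Starting points $x<1$, studied for a fixed index in \cite{S}, are not considered.

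Section 2 collects the facts we need about Bessel functions and Bessel processes. The three main theorems are stated and proved in Section 3. Section 4 applies them to hyperbolic Brownian motion, and the Appendix contains two estimates of $K_\nu$.

We write $f\lesssim h$ if $f\le Ch$ with an absolute constant $C$, and $f\approx h$ if $f\lesssim h\lesssim f$. The notation $f\sim h$ means $f/h\to1$. Throughout,
$$
\kappa=\nu^2-\tfrac14,\qquad \lambda=x-1,\qquad \xi=\frac xt,\qquad \tau=\frac1t,\qquad y=\frac\lambda t=\xi-\tau,\qquad \zeta=\frac{\lambda}{\sqrt t},
$$
and $H$ stands for $H_\nu(\xi,x)$.

\section{Preliminaries}

\subsection{Modified Bessel functions}

The classical facts below can be found in \cite[Chapter 10]{DLMF}. The functions $\sqrt r\,I_\nu(r)$ and $\sqrt r\,K_\nu(r)$ solve $f''=(1+\kappa r^{-2})f$, and $I_\nu'K_\nu-I_\nu K_\nu'=1/r$. Set
$$
\cI_\nu(r)=\sqrt{2\pi r}\,e^{-r}I_\nu(r),\qquad \cK_\nu(r)=\sqrt{2r/\pi}\;e^{r}K_\nu(r).
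$$
As $r\to\infty$, both functions tend to $1$ and their derivatives tend to $0$. In the half-plane $\Re z\ge0$ the function $K_\nu$ has no zeros, and $\cK_\nu(z)\to1$ as $|z|\to\infty$, uniformly for bounded $\nu$. Hence, with positive constants depending on $r_0>0$ and $\nu_0$,
\begin{equation}\label{Kbdd}
c\le|\cK_\nu(z)|\le C\qquad\text{for }\Re z\ge0,\ |z|\ge r_0,\ 0\le\nu\le\nu_0 .
\end{equation}
Put $g=\sqrt{\nu^2+\xi^2}$. Debye's formulas \cite[10.41(ii)]{DLMF} state that, as $\nu\to\infty$, uniformly in $\xi>0$,
\begin{equation}\label{Debye}
K_\nu(\xi)\sim\sqrt{\frac{\pi}{2g}}\;e^{-g}\Big(\frac{\nu+g}{\xi}\Big)^{\nu},\qquad 2I_\nu(\xi)K_\nu(\xi)\sim\frac1g .
\end{equation}
Amos \cite{Amos} proved that $rI_{\nu+1}(r)/I_\nu(r)\le\sqrt{(\nu+1/2)^2+r^2}-\nu-1/2$ for $\nu\ge0$. Since $I_\nu'=I_{\nu+1}+\nu I_\nu/r$, this reads
\begin{equation}\label{Amos}
1+\frac{\cI_\nu'(r)}{\cI_\nu(r)}\le\frac{\sqrt{(\nu+1/2)^2+r^2}}{r}.
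\end{equation}

For $0<r<1$ let $\ell_\nu(r)=\int_r^1s^{2\nu-1}ds$, which equals $(1-r^{2\nu})/2\nu$ for $\nu>0$. Then
\begin{equation}\label{ell}
\ell_\nu(r)\approx\frac1\nu\wedge\log\frac1r,\qquad \frac{r|\ell_\nu'(r)|}{\ell_\nu(r)}=\frac{r^{2\nu}}{\ell_\nu(r)}\le\frac1{\log(1/r)} .
\end{equation}
Two further estimates are checked in the Appendix. First, as $r=|z|\to0$ with $\Re z\ge0$, uniformly for bounded $\nu\ge0$,
\begin{equation}\label{Kzero}
|K_\nu(z)|\sim\Gamma(1+\nu)\,(2/r)^\nu\,\ell_\nu(r).
\end{equation}
Second, for all $\nu\ge0$ and $\xi>0$,
\begin{equation}\label{Kelem}
K_\nu(\xi)\approx e^{-g}\Big(\frac{\nu+g}{\xi}\Big)^{\nu}\left(\frac{g}{\sqrt{1+g}}+\frac1{\log(e+1/\xi)}\right)^{-1}.
\end{equation}

\subsection{Three-dimensional Bessel processes}

Let $\BB$ be a Brownian motion in $\R^3$ started at $0$, let $\bb$ be a standard Brownian bridge in $\R^3$ on $[0,1]$, and let $\ee$ be a unit vector. The process $X^v_s=|v\ee+\BB_s|$ is a three-dimensional Bessel process started at $v$. We use two classical facts.

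(i) For $0<a<v$ we have $\PP(\inf X^v>a)=1-a/v$. Conditionally on this event, $X^v-a$ has the law of $X^{v-a}$ (see \cite{Wil} and \cite[Section VI.3]{RY}).

(ii) The process $|\BB_u+uv\ee|$ is a diffusion started at $0$, with unit diffusion coefficient and drift $v\coth(vz)$ (see \cite{RP}). Since $u\BB_{1/u}$ is again a Brownian motion, (i) gives
\begin{equation}\label{line}
\PP(|\BB_u+uv\ee|>au\text{ for all }u>0)=1-a/v,\qquad 0<a<v.
\end{equation}

\subsection{Representations of the hitting time density}

Up to the time $T_1^{(\mu)}$, the law $\PP_x^{(\mu)}$ has the density
$$
(R_t/x)^{\mu+1/2}\exp\Big(-\frac\kappa2\int_0^tR_s^{-2}ds\Big)
$$
with respect to Wiener measure. A Brownian motion conditioned to reach $1$ for the first time at $t$ is $1$ plus a three-dimensional Bessel bridge from $\lambda$ to $0$ (see \cite{Wil}). This gives the known formula (see \cite[Section 1]{U})
$$
q_x^{(\mu)}(t)=x^{-\mu-1/2}\,\frac{\lambda e^{-\lambda^2/2t}}{\sqrt{2\pi t^3}}\;\Phi,
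$$
where
\begin{equation}\label{Phi1}
\Phi=\EE\exp\left(-\frac{\kappa t}2\int_0^1\frac{ds}{(1+\sqrt t\,|(1-s)\zeta\ee+\bb_s|)^2}\right).
\end{equation}
In the notation (\ref{defH}),
\begin{equation}\label{HPhi}
H=(1-1/x)\,\cK_\nu(\xi)\,\Phi=\frac y\xi\,\cK_\nu(\xi)\,\Phi .
\end{equation}
Substituting $s=u/(\tau+u)$ and $\bb_s=\sqrt\tau\,\BB_u/(\tau+u)$ in (\ref{Phi1}), we get
\begin{equation}\label{Phi2}
\Phi=\EE\exp\left(-\frac\kappa2\int_0^\infty\frac{du}{(\tau+u+X^y_u)^2}\right).
\end{equation}

We also need the spectral formula
\begin{equation}\label{spectral}
x^\nu q_x^{(\nu)}(t)=\frac12\int_0^\infty C(\log x,v)\,e^{-tv^2/2}\frac{v\,dv}{|K_\nu(iv)|^2},\qquad\nu\ge0,
\end{equation}
where $C(h,v)=\frac\pi2[J_\nu(v)Y_\nu(e^hv)-J_\nu(e^hv)Y_\nu(v)]$. Since $J_\nu^2(v)+Y_\nu^2(v)=4\pi^{-2}|K_\nu(iv)|^2$, this is the derivative in $t$ of formula (2.2) of \cite{C}, which is derived there from a Stieltjes representation due to Ismail.

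\section{Uniform estimates of the hitting time density}

We begin with the main estimate.

\begin{thm}\label{thm:main}
For all $\mu\in\R$, $x>1$ and $t>0$, with $\nu=|\mu|$ and $\theta=\nu t/(\nu t+x)$,
\begin{equation}\label{main}
q_x^{(\mu)}(t)\approx\frac{e^{-(x^2+1)/2t}}{t\,x^\mu K_\nu(x/t)}\left(\frac{\log x}{\log(ex+t)}+\theta^2\,(1\wedge\nu\theta\log x)\right),
\end{equation}
with absolute constants. For $\nu\ge1/2$ the first summand may be replaced by $1-1/x$.
\end{thm}

The choice $\mu=n/2-1$ gives a dimension-free estimate for Brownian motion.

\begin{cor}
Let $n\ge3$, $x\in\R^n$, $|x|>1$, $t>0$ and $\theta=nt/(nt+|x|)$. With constants independent of $n$,
$$
\frac{P^x(\sigma^{(n)}\in dt)}{dt}\approx\frac{e^{-(|x|^2+1)/2t}}{t\,|x|^{n/2-1}K_{n/2-1}(|x|/t)}\left(1-\frac1{|x|}+\theta^2\,(1\wedge n\theta\log|x|)\right).
$$
\end{cor}

\begin{thm}\label{thm:mono}
For $\nu\ge0$ and $x>1$ the function $t\mapsto H_\nu(x/t,x)$ is nondecreasing if $\nu\ge1/2$ and nonincreasing if $\nu\le1/2$. Its limits at $0$ and $\infty$ are $1-x^{-1}$ and $1-x^{-2\nu}$. Consequently
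$$
(1-x^{-1})\wedge(1-x^{-2\nu})\le H_\nu(x/t,x)\le(1-x^{-1})\vee(1-x^{-2\nu}),\qquad t>0,
$$
and for each $\nu$ and $x$ neither bound can be improved. Moreover, $H_\nu(\xi,x)$ is nondecreasing in $\nu$.
\end{thm}

To state the asymptotics, put
$$
g=\sqrt{\nu^2+\xi^2},\qquad m=g-\xi=\frac{\nu^2}{g+\xi},\qquad \eta=2m\sqrt t .
$$
For $\eta,\zeta\ge0$ define
\begin{align*}
\cG(\eta,\zeta)&=e^{-\eta\zeta/2-\eta^2/24}\;\EE\exp\Big(\eta\int_0^1|(1-s)\zeta\ee+\bb_s|\,ds\Big),\\
\cG_0(\eta,\zeta)&=1+\frac{\eta}{2\zeta}\,(1-e^{-\eta\zeta}),\qquad \cG_0(\eta,0)=1+\frac{\eta^2}2 .
\end{align*}
Both functions are positive and continuous on $[0,\infty)^2$. The expectation in $\cG$ also arises for Brownian motion with parabolic drift, where it is described by Airy functions \cite{G}; we shall not need this.

\begin{thm}\label{thm:asym}
{\rm(a)} As $\nu\to\infty$, uniformly in $x>1$ and $t>0$,
$$
H\sim\frac yg\,\cG(\eta,\zeta).
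$$
Moreover, $\cG(\eta,\zeta)\sim\cG_0(\eta,\zeta)$ as $\eta+\zeta\to\infty$.

{\rm(b)} As $t\to\infty$, uniformly in $x>1$ and in bounded $\nu\ge0$,
$$
H\sim1-\left(\frac{\sinh\big(\nu\log^+(\sqrt t/x)\big)}{\sinh(\nu\log\sqrt t)}\right)^2 ,
$$
where for $\nu=0$ the quotient is understood as its limit.

{\rm(c)} As $x/t\to\infty$, uniformly in $x>1$ and in bounded $\nu\ge0$, we have $H\sim1-1/x$.
\end{thm}

Every sequence $(\nu,x,t)$ with no limit point in $[0,\infty)\times[1,\infty)\times(0,\infty)$ has a subsequence covered by (a), (b) or (c).

Theorem \ref{thm:mono} and parts (b), (c) of Theorem \ref{thm:asym} follow from Proposition \ref{prop:prob} and Lemma \ref{lem:large-t}. Part (a) follows from Lemmas \ref{lem:upper}--\ref{lem:window}. Theorem \ref{thm:main} is deduced at the end of the section.

\subsection{The density as a probability}

Let $Q$ be either a positive constant $v^2$ or the function
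\begin{equation}\label{Q}
Q(z)=1+\frac{\kappa}{(\xi+z)^2},\qquad z\ge0 .
\end{equation}
Let $\psi$ solve $\psi''=Q\psi$ with $\psi(0)=0$, $\psi'(0)=1$. In the first case $\psi(z)=\sinh(vz)/v$. In the second,
\begin{equation}\label{psi}
\psi(z)=\sqrt{\xi(\xi+z)}\,\big[I_\nu(\xi+z)K_\nu(\xi)-I_\nu(\xi)K_\nu(\xi+z)\big].
\end{equation}
In both cases $\psi>0$ on $(0,\infty)$, and $\psi'(z)/\psi(z)-1/z$ is smooth and bounded on $[0,\infty)$. With $W$ a linear Brownian motion, consider
\begin{equation}\label{SDE}
dZ_u=dW_u+\frac{\psi'}{\psi}(Z_u)\,du,\qquad Z_0=0,\qquad Z_u>0\text{ for }u>0 .
\end{equation}

\begin{lem}\label{lem:comp}
Equation {\rm(\ref{SDE})} has a unique strong solution. If $Q_1\le Q_2$ on $[0,z_1]$, where $z_1\le\infty$, then $\psi_1'/\psi_1\le\psi_2'/\psi_2$ on $(0,z_1]$. The corresponding solutions, driven by the same $W$, satisfy $Z^1\le Z^2$ until $Z^2$ reaches $z_1$.
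\end{lem}

\begin{proof}
The inequality between the drifts follows from $(\psi_1\psi_2'-\psi_1'\psi_2)'=(Q_2-Q_1)\psi_1\psi_2$. The difference $D=Z^1-Z^2$ is absolutely continuous. Each drift is the sum of the decreasing function $1/z$ and a locally Lipschitz function. Hence $D'\le LD$ whenever $D>0$ and $Z^2\le z_1$, with $L$ bounded on bounded time intervals, and Gronwall's lemma gives $D\le0$. Taking $Q_1=Q_2$ we get pathwise uniqueness. A weak solution is obtained from $X^0$ by Girsanov's theorem, and the Yamada--Watanabe theorem completes the proof.
\end{proof}

\begin{prop}\label{prop:prob}
Let $\nu\ge0$, $\xi>0$, $x>1$, and let $Z$ solve {\rm(\ref{SDE})} with $\psi$ given by {\rm(\ref{psi})}. Then
\begin{equation}\label{prob}
H_\nu(\xi,x)=\PP(Z_u>u/x\text{ for all }u>0).
\end{equation}
In particular, $H_\nu(\xi,x)$ is nondecreasing in $\nu$ and in $x$. It is nonincreasing in $\xi$ if $\nu\ge1/2$ and nondecreasing in $\xi$ if $\nu\le1/2$. Furthermore,
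\begin{equation}\label{between}
H/(1-1/x)\ \text{ lies between }1\text{ and }\cK_\nu(\xi),
\end{equation}
and for $\nu\ge1/2$
\begin{equation}\label{simple}
\frac yg\le1-\frac1x\le H\le\frac{y+m}g .
\end{equation}
\end{prop}

\begin{proof}
Since $\xi=\tau+y$ and $\tau/\xi=1/x$, fact (i) of Section 2.2 turns (\ref{Phi2}) into
$$
(1-1/x)\,\Phi=\EE\left[\exp\Big(-\frac\kappa2\int_0^\infty\frac{ds}{(s+X^\xi_s)^2}\Big);\ \inf X^\xi>\tau\right].
$$
Put $Y_u=(u/\xi)X^\xi_{\xi^2/u}$. By time inversion, $Y$ has the law of $|\BB_u+u\ee|$, so it is a diffusion with drift $\coth z$. For $s=\xi^2/u$ we have $s+X^\xi_s=(\xi/u)(\xi+Y_u)$, and $X^\xi_s>\tau$ is equivalent to $Y_u>u/x$. Thus (\ref{HPhi}) gives
\begin{equation}\label{tilt}
H=\EE\left[\cK_\nu(\xi)\exp\Big(-\frac\kappa2\int_0^\infty\frac{du}{(\xi+Y_u)^2}\Big);\ Y_u>u/x\text{ for all }u>0\right].
\end{equation}

Let $f(z)=\psi(z)/\sinh z$. This function is smooth and positive, with $f(0)=1$, $f'(0)=0$ and $f(\infty)=\cK_\nu(\xi)$. It satisfies $f''+2f'\coth z=\kappa(\xi+z)^{-2}f$. Therefore
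$$
D_u=f(Y_u)\exp\Big(-\frac\kappa2\int_0^u\frac{ds}{(\xi+Y_s)^2}\Big)
$$
is a local martingale. It is bounded on bounded time intervals, hence a martingale. By Girsanov's theorem, $D_u$ is the density of the law of $Z$ with respect to the law of $Y$ up to time $u$.

The scale function $\int^z\psi^{-2}$ is infinite at $0$ and finite at $\infty$, so $Z_u\to\infty$. As $\psi'/\psi\to1$, it follows that $Z_u/u\to1$. Hence $D_u$ has a finite limit almost surely under the law of $Z$. This implies that the law of $Z$ on the whole time axis is absolutely continuous with respect to that of $Y$, with density $D_\infty$. Since $D_\infty$ is the weight in (\ref{tilt}), we obtain (\ref{prob}).

Monotonicity in $x$ is now clear. Monotonicity in $\nu$ and $\xi$ follows from Lemma \ref{lem:comp} and (\ref{Q}). If $\kappa\ge0$, then $1\le Q\le(g/\xi)^2$. Lemma \ref{lem:comp} and (\ref{line}) then give $1-1/x\le H\le1-\xi/(gx)=(y+m)/g$. Together with $1-1/x=y/\xi\ge y/g$, this is (\ref{simple}). In this case $\Phi\le1$, and (\ref{between}) follows from (\ref{HPhi}). If $\kappa\le0$, then $Q\le1$ and $\Phi\ge1$, which gives (\ref{between}) in the same way.
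\end{proof}

\subsection{Bounded index}

\begin{lem}\label{lem:large-t}
Let $\bar x=x\wedge\sqrt t$. As $t\to\infty$, uniformly in $x>1$ and in bounded $\nu\ge0$,
\begin{equation}\label{large-t}
H\sim\frac{\ell_\nu(1/\bar x)\,\ell_\nu(\bar x/t)}{\ell_\nu(t^{-1/2})^2}=1-\left(\frac{\sinh(\nu\log(\sqrt t/\bar x))}{\sinh(\nu\log\sqrt t)}\right)^2 .
\end{equation}
\end{lem}

\begin{proof}
The equality in (\ref{large-t}) is the identity
$$
(1-\bar x^{-2\nu})(1-\bar x^{2\nu}t^{-2\nu})=(1-t^{-\nu})^2-(\bar x^{-\nu}-\bar x^\nu t^{-\nu})^2 .
$$
To prove the asymptotics, let
$$
\Pi(t)=\frac12\int_0^\infty e^{-tv^2/2}\frac{v\,dv}{|K_\nu(iv)|^2}.
$$
By (\ref{Kbdd}), the range $v\ge1/e$ contributes an exponentially small amount. In the remaining range substitute $v=w/\sqrt t$. By (\ref{ell}), the quotient $\ell_\nu(t^{-1/2})/\ell_\nu(w/\sqrt t)$ is at most $1\vee w$ there, and it tends to $1$ uniformly in $\nu$ for each $w>0$. So (\ref{Kzero}) and dominated convergence give, uniformly for bounded $\nu$,
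\begin{equation}\label{Pi}
\Pi(t)\sim\frac{\int_0^\infty e^{-tv^2/2}v^{2\nu+1}dv}{2\cdot4^\nu\,\Gamma(1+\nu)^2\,\ell_\nu(t^{-1/2})^2}
=\frac{t^{-\nu-1}}{2^{\nu+1}\,\Gamma(1+\nu)\,\ell_\nu(t^{-1/2})^2}.
\end{equation}

As a function of $h$, the kernel $C(h,v)$ of (\ref{spectral}) solves $C''=(\nu^2-v^2e^{2h})C$ with $C(0)=0$, $C'(0)=1$. Let $S(h)=\sinh(\nu h)/\nu$, with $S(h)=h$ for $\nu=0$. Then
$$
C(h,v)=S(h)-v^2\int_0^hS(h-r)\,e^{2r}\,C(r,v)\,dr .
$$
From $S(h)\ge\cosh(\nu(h-r))S(r)$ we get $S(h-r)S(r)\le(h-r)S(h)$. Also $\int_0^h(h-r)e^{2jr}dr\le e^{2jh}/4j^2$ for $j\ge1$. Iterating the integral equation with $h=\log x$, we obtain
$$
\left|\frac{C(\log x,v)}{S(\log x)}-1\right|\le\sum_{j\ge1}\frac{(x^2v^2/4)^j}{(j!)^2}\le e^{x^2v^2/4}-1 .
$$
Therefore, for $t>x^2/2$,
$$
\left|\frac{x^\nu q_x^{(\nu)}(t)}{S(\log x)}-\Pi(t)\right|\le\Pi(t-x^2/2)-\Pi(t).
$$
Let $x_0=\sqrt t/\log t$. For $x\le x_0$ the right-hand side is $o(\Pi(t))$, by (\ref{Pi}) and (\ref{ell}). Since $S(\log x)=x^\nu\ell_\nu(1/x)$, we get $q_x^{(\nu)}(t)\sim\ell_\nu(1/x)\Pi(t)$. Inserting this, (\ref{Pi}) and (\ref{Kzero}) into (\ref{defH}) proves (\ref{large-t}) for $x\le x_0$.

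For $x\ge x_0$, convexity of $\sinh$ shows that the quotient on the right of (\ref{large-t}) is at most $2\log\log t/\log t$. It remains to check that $H\to1$ in this range. We have $H\le1$ by (\ref{prob}). If $\nu\ge1/2$, then $H\ge1-1/x_0$. If $\nu\le1/2$, then Proposition \ref{prop:prob} gives $H\ge H_\nu(x_0/t,x_0)$, which tends to $1$ by the case already proved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mono} and of Theorem \ref{thm:asym}{\rm(b), (c)}]
Part (b) is Lemma \ref{lem:large-t}, and part (c) follows from (\ref{between}). For fixed $\nu$ and $x$ they give the two limits in Theorem \ref{thm:mono}. The monotonicity statements are contained in Proposition \ref{prop:prob}.
\end{proof}

\subsection{Large index}

The first lemma is an explicit upper bound, valid for every index.

\begin{lem}\label{lem:upper}
Let $\nu\ge0$ and $N=\nu+3/2$. Put
$$
G(r)=\sqrt{N^2+r^2},\qquad M(r)=G(r)-r,\qquad \gamma(r)=\frac{2M(r)}{r}+\sqrt{\frac2{G(r)}} .
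$$
Then
$$
H\le2I_\nu(\xi)K_\nu(\xi)\left[y+M(\tau)\big(1-e^{-\gamma(\tau)y}\big)\right].
$$
\end{lem}

\begin{proof}
Let $\beta=\cI_\nu'/\cI_\nu$. Regard $\tau,y>0$ as variables, write $r=\tau+y$, and put
$$
\cL=\partial_\tau+\tfrac12\partial_y^2+\beta(r)\partial_y,\qquad f_1=G(r)-\tau=y+M(r),\qquad f_2=M(\tau)e^{-\gamma(\tau)y}.
$$
Let $G_0(r)=\sqrt{(N-1)^2+r^2}$. By (\ref{Amos}) we have $1+\beta\le G_0/r$. Also $G-G_0\ge(2N-1)/2G$ and $G\ge N$. Hence, with all functions evaluated at $r$,
$$
\cL f_1=(1+\beta)\frac rG-1+\frac{N^2}{2G^3}\le-\frac{2N-1}{2G^2}+\frac{N}{2G^2}\le0 .
$$
Next, $M'/M=-1/G$, the function $\gamma$ is decreasing, and $\beta(r)\le M(r)/r\le M(\tau)/\tau$. With $G$, $M$ and $\gamma$ now evaluated at $\tau$,
$$
\frac{\cL f_2}{f_2}=-\frac1G-\gamma'y+\frac{\gamma^2}2-\gamma\beta(r)\ge-\frac1G+\frac\gamma2\sqrt{\frac2G}\ge0 .
$$
So $f=f_1-f_2$ satisfies $\cL f\le0$. Moreover $|f-y|\le N$ and $0\le f\le y+M(\tau)(1-e^{-\gamma(\tau)y})$.

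Since $\cI_\nu''+2\cI_\nu'=\kappa r^{-2}\cI_\nu$, the function $w=\cI_\nu(r)f$ satisfies
$$
\partial_\tau w+\tfrac12\partial_y^2w-\frac{\kappa}{2r^2}\,w=\cI_\nu(r)\,\cL f\le0 .
$$
The generator of $X^y$ maps $w/y$ to $\partial_y^2w/2y$. By It\^o's formula,
$$
\frac{w(\tau+s,X^y_s)}{X^y_s}\exp\Big(-\frac\kappa2\int_0^s\frac{du}{(\tau+u+X^y_u)^2}\Big)
$$
is a nonnegative supermartingale. Its first factor tends to $1$ as $s\to\infty$, because $X^y_s\to\infty$. Fatou's lemma and (\ref{Phi2}) give $\Phi\le\cI_\nu(\xi)f(\tau,y)/y$. It remains to use (\ref{HPhi}) and $\cI_\nu(\xi)\cK_\nu(\xi)=2\xi I_\nu(\xi)K_\nu(\xi)$.
\end{proof}

The lower bound comes from (\ref{prob}). When $m^2/g$ is large, a path of $Z$ which survives an initial stretch goes on to gain a lead of at least about $m$ over the line. It then keeps part of this lead forever with an explicit probability.

\begin{lem}\label{lem:lower}
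As $m^2/g\to\infty$, uniformly in $x>1$,
$$
H_\nu(\xi,x)\ge(1-o(1))\,\frac{y+m}g\,\big(1-e^{-2m\lambda}\big).
$$
\end{lem}

\begin{proof}
Since $\nu\ge m\ge m^2/g$, both $\nu$ and $m$ tend to infinity. Put
$$
g(z)=\sqrt{\kappa+(\xi+z)^2},\qquad m(z)=g(z)-\xi-z=\frac{\kappa}{g(z)+\xi+z}.
$$
Then $g(0)\sim g$ and $m(0)\sim m$, so in this proof we may write $g=g(0)$ and $m=m(0)$. The function $g(z)$ is convex, and $0<g'(z)=Q(z)^{-1/2}\le1$. As $Q$ is decreasing, Lemma \ref{lem:comp} gives
\begin{equation}\label{drift}
\psi'(z)/\psi(z)\ge\sqrt{Q(z)}\ge1,\qquad z>0 .
\end{equation}

Fix $0<\eps<1/4$. Below, $c$ denotes positive constants depending only on $\eps$. Let $a=1/x$, $z_1=\eps g$, $z_2=g/\eps$ and $v_j=\sqrt{Q(z_j)}$. Let $\sigma_j$ be the first time at which $Z$ reaches $z_j$. Using $g(z)\le g+z$ and $\kappa=m(g+\xi)\le2gm$, we find
\begin{equation}\label{mz}
m(z_1)\ge(1-2\eps)m,\qquad m(z_2)\le\eps m,\qquad v_2-1=\frac{m(z_2)}{\xi+z_2}\ge\frac{cm}g .
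\end{equation}
Similarly, since $1-a+am/g=(y+m)/g$,
$$
p:=1-\frac a{v_1}=1-a+a\,\frac{m(z_1)}{g(z_1)}\ge(1-3\eps)\,\frac{y+m}g .
$$

{\it Up to $\sigma_1$.} Let $a'=a+\eps pv_1$, so that $1-a'/v_1=(1-\eps)p$. We have $Q\ge v_1^2$ on $[0,z_1]$. By Lemma \ref{lem:comp} and (\ref{line}), the event
$$
E=\{Z_u>a'u\text{ for }0<u\le\sigma_1\}
$$
has probability at least $(1-\eps)p$. On $E$ we have $\sigma_1<z_1/a'$, and therefore
$$
z_1-a\sigma_1\ge z_1(a'-a)/v_1=\eps pz_1\ge cm .
$$

{\it Between $\sigma_1$ and $\sigma_2$.} Condition on the path up to $\sigma_1$, on the event $E$. A Brownian motion with drift $d>0$ started at $h>0$ reaches $0$ with probability $e^{-2dh}$. Before $\sigma_2$ the drift of $Z_u-au$ is at least $v_2-1$. So $Z$ meets the line $au$ during $[\sigma_1,\sigma_2]$ with probability at most $\exp(-cm^2/g)$.

By It\^o's formula, convexity of $g(z)$ and (\ref{drift}),
$$
g(Z_{\sigma_1+u})-g(z_1)\ge u+L_u,
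$$
where $L$ is a martingale with $L_0=0$ and $\langle L\rangle_u\le u$. Let $\Delta=\sigma_2-\sigma_1$. Optional stopping gives $\EE\Delta\le g(z_2)-g(z_1)\le z_2$, and hence $\EE L_\Delta^2\le z_2$. By Chebyshev's inequality, outside an event of probability at most $g/(\eps^3m^2)$ we have
$$
\Delta\le g(z_2)-g(z_1)+\eps m=z_2-z_1-m(z_1)+m(z_2)+\eps m .
$$
In that case (\ref{mz}) yields $z_2-a\sigma_2\ge z_2-z_1-\Delta\ge(1-4\eps)m$.

{\it After $\sigma_2$.} The drift of $Z_u-au$ is always at least $1-a$. Given a lead of at least $(1-4\eps)m$, the path never meets the line with probability at least
$$
1-e^{-2(1-a)(1-4\eps)m}\ge(1-4\eps)\big(1-e^{-2m\lambda/x}\big).
$$

The strong Markov property and (\ref{prob}) now give
$$
H\ge(1-\eps)(1-3\eps)(1-4\eps)(1-o(1))\,\frac{y+m}g\,\big(1-e^{-2m\lambda/x}\big).
$$
Finally, $1-e^{-2m\lambda/x}\sim1-e^{-2m\lambda}$ uniformly in $x>1$. Indeed, for $\lambda\le m^{-1/2}$ their quotient lies between $1/x$ and $1$, and for $\lambda\ge m^{-1/2}$ both tend to $1$. Since $\eps$ is arbitrary, the lemma follows.
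\end{proof}

Note that $\eta\zeta=2m\lambda$ and $\eta/2\zeta=m/y$. Put
\begin{equation}\label{Hstar}
H^*=\frac yg\,\cG_0(\eta,\zeta)=\frac{y+m\,(1-e^{-2m\lambda})}g .
\end{equation}

\begin{lem}\label{lem:outside}
If $\nu\to\infty$ and $\eta+\zeta\to\infty$, then $H\sim H^*$.
\end{lem}

\begin{proof}
We argue along a sequence of parameters and pass to subsequences when necessary. Both $H$ and $H^*$ lie between $y/g$ and $(y+m)/g$, by (\ref{simple}). This settles the case $y/m\to\infty$.

Suppose that $y/m=2\zeta/\eta$ is bounded. Then $\eta\to\infty$, and we claim that $m^2/g\to\infty$. If $\xi/\nu$ is bounded, then $m^2/g$ is at least a constant multiple of $\nu$. If $\xi/\nu\to\infty$, then $1-1/x=y/\xi=O(m/\xi)\to0$. In that case $g\sim\xi\sim1/t$ and $m^2/g\sim\eta^2/4$. The claim is proved, so Lemma \ref{lem:lower} applies.

If $m\lambda\to\infty$, then Lemma \ref{lem:lower} and (\ref{simple}) give $H\sim(y+m)/g\sim H^*$.

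If $m\lambda$ is bounded, then $\lambda\to0$ and $y\le\lambda g=o(m^2\lambda)$. Thus $H^*\sim(m/g)(1-e^{-2m\lambda})$, and Lemma \ref{lem:lower} gives $H\ge(1-o(1))H^*$. For the opposite inequality we use Lemma \ref{lem:upper}. We have $\tau\sim\xi$ and $N\sim\nu$, so $M(\tau)=N^2/(G(\tau)+\tau)\sim m$. Also $\tau\sqrt{2/G(\tau)}\le\sqrt{2g}=o(m)$, so $\gamma(\tau)y\sim2m\lambda$. By (\ref{Debye}) we conclude that $H\le(1+o(1))H^*$.
\end{proof}

\begin{lem}\label{lem:window}
If $\nu\to\infty$ and $(\eta,\zeta)\to(\eta_0,\zeta_0)\in[0,\infty)^2$, then $H\sim(y/g)\,\cG(\eta_0,\zeta_0)$.
\end{lem}

\begin{proof}
If $\xi\le\nu$, then $m\ge\nu/3$ and $t\ge1/\nu$, so that $\eta\ge2\sqrt\nu/3$. Hence eventually $\xi>\nu$. Since $\xi=1/t+\zeta/\sqrt t$, we get $t\to0$, $\lambda=\zeta\sqrt t\to0$ and $\xi\sim1/t$. Now $m\ge\nu^2/3\xi$ shows that $\nu^2t^{3/2}$ is bounded. It follows that $\nu t\to0$, $g\sim\xi$, $m\sim\nu^2t/2$ and $\nu^2t^{3/2}\to\eta_0$.

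We expand (\ref{Debye}) in powers of $\nu/\xi$ and use $1/\xi=t(1-\lambda+O(\lambda^2))$. This gives
$$
\log\cK_\nu(\xi)=\frac{\nu^2}{2\xi}-\frac{\nu^4}{24\,\xi^3}+O\Big(\frac{\nu^6}{\xi^5}\Big)+o(1)=\frac{\kappa t}2-\frac{\eta_0\zeta_0}2-\frac{\eta_0^2}{24}+o(1).
$$
Write $r_s=|(1-s)\zeta\ee+\bb_s|$. By (\ref{Phi1}),
$$
e^{\kappa t/2}\,\Phi=\EE\exp\left(\frac{\kappa t}2\int_0^1\Big[1-(1+\sqrt t\,r_s)^{-2}\Big]ds\right).
$$
The exponent is at most $\kappa t^{3/2}(\zeta+\sup|\bb|)$, and it converges pathwise to $\eta_0\int_0^1|(1-s)\zeta_0\ee+\bb_s|\,ds$. Since $\sup|\bb|$ has all exponential moments, dominated convergence gives $\cK_\nu(\xi)\Phi\to\cG(\eta_0,\zeta_0)$. The lemma now follows from (\ref{HPhi}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:asym}{\rm(a)}]
We prove the second assertion first. Fix $\eta,\zeta>0$. For $t>0$ choose $x=1+\zeta\sqrt t$ and $\nu^2=m(m+2\xi)$, where $m=\eta/(2\sqrt t)$. These parameters produce the given pair $(\eta,\zeta)$, and $\nu\to\infty$ as $t\to0$. By Lemma \ref{lem:window}, $H/H^*\to\cG(\eta,\zeta)/\cG_0(\eta,\zeta)$ as $t\to0$.

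Now let $\eta_j,\zeta_j>0$ with $\eta_j+\zeta_j\to\infty$. Choose $t_j$ so small that $\nu_j\ge j$ and that $H/H^*$ is within a factor $1+1/j$ of $(\cG/\cG_0)(\eta_j,\zeta_j)$. Lemma \ref{lem:outside} then shows that $(\cG/\cG_0)(\eta_j,\zeta_j)\to1$. Points on the axes are covered by continuity.

Every sequence of parameters with $\nu\to\infty$ has a subsequence along which either $(\eta,\zeta)$ converges or $\eta+\zeta\to\infty$. So the first assertion follows from Lemmas \ref{lem:outside} and \ref{lem:window} together with the second.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Put
$$
A=\frac{\log x}{\log(ex+t)}=\frac{\log x}{\log x+\log(e+1/\xi)},\qquad B=\theta^2(1\wedge\nu\theta\log x),\qquad\theta=\frac\nu{\nu+\xi}.
$$
We have to show that $H\approx A+B$. Note that $A\lesssim1\wedge\log x\approx1-1/x$.

Let $\nu\ge1/2$. If $\xi\ge\nu$, then $A\approx1-1/x$. If $\xi<\nu$, then $\theta\ge1/2$ and $B\gtrsim1-1/x$. In both cases
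\begin{equation}\label{AB}
A+B\approx1-1/x+B,
\end{equation}
which justifies the last sentence of the theorem.

{\it Large index.} The quotient $\cG/\cG_0$ is positive and continuous on $[0,\infty)^2$ and tends to $1$ at infinity. Hence $\cG\approx\cG_0$. By Theorem \ref{thm:asym}(a) there is an absolute constant $\nu_0\ge1$ such that $H\approx H^*$ for $\nu\ge\nu_0$. Let $\nu\ge\nu_0$. We have $m\approx\nu\theta$ and $m/g\approx\theta^2$. For $x\le2$, formula (\ref{Hstar}) therefore gives $H\approx y/g+B$. Since $y/g\le1-1/x\le H$, we obtain $H\approx1-1/x+B$. For $x\ge2$ this is clear, because $1/2\le H\le1$ and $B\le1$. Now apply (\ref{AB}).

{\it Bounded index.} Let $\nu\le\nu_0$. Choose an absolute constant $t_0\ge e$ such that, for $t\ge t_0$, the two sides of (\ref{large-t}) differ by at most a factor $2$.

If $t\le t_0$, then $\xi\ge1/t_0$. By (\ref{between}) and (\ref{Kbdd}) we have $H\approx1-1/x\approx A$. Also $B\le1\wedge\nu_0\log x\lesssim A$, so $H\approx A+B$.

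Let $t\ge t_0$. We have $\ell_\nu(t^{-1/2})\le\ell_\nu(\bar x/t)\le\ell_\nu(1/t)\le2\ell_\nu(t^{-1/2})$. Hence (\ref{large-t}) and (\ref{ell}) give
$$
H\approx\frac{\nu^{-1}\wedge\log\bar x}{\nu^{-1}\wedge\log t}\approx\Big(1\wedge\frac{\log x}{\log t}\Big)+(1\wedge\nu\log x)\approx A+(1\wedge\nu\log x).
$$
Clearly $B\le1\wedge\nu\log x$. If $\xi\le\nu$, these two quantities are comparable. If $\xi>\nu>0$, then $\log(e+1/\xi)\lesssim1/\nu$, and so $1\wedge\nu\log x\lesssim A$. If $\nu=0$, both vanish. In every case $H\approx A+B$. \qed

\section{Applications}

\subsection*{Poisson kernel for hyperbolic Brownian motion with drift}

Let $n\ge2$ and $\nu>0$. On the hyperbolic space $\mathbb H^n=\{w\in\R^n:w_n>0\}$ consider the diffusion with generator
$$
\frac12\,w_n^2\sum_{j=1}^n\frac{\partial^2}{\partial w_j^2}-\Big(\nu-\frac12\Big)w_n\frac{\partial}{\partial w_n}.
$$
The choice $\nu=(n-1)/2$ gives hyperbolic Brownian motion. For $w=(\tilde w,x)$ with $x>1$ and $z=(\tilde z,1)$, let $P^{(\nu)}(w,z)$ be the Poisson kernel of the half-space $\{w_n>1\}$. It was estimated in \cite[Section 4.2]{BMR}, with constants depending on $\nu$ and $n$, by means of the formula
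\begin{equation}\label{subord}
P^{(\nu)}(w,z)=\int_0^\infty\frac{e^{-|\tilde w-\tilde z|^2/2t}}{(2\pi t)^{(n-1)/2}}\;q_x^{(-\nu)}(t)\,dt .
\end{equation}
Let $d$ be the hyperbolic distance between $w$ and $z$, so that $2x\cosh d=|\tilde w-\tilde z|^2+x^2+1$. Define
$$
\mathcal P(d)=\frac1{2(2\pi)^{(n-1)/2}}\int_0^\infty\xi^{(n-3)/2}\,e^{-\xi\cosh d}\,\frac{d\xi}{K_\nu(\xi)},\qquad d>0 .
$$

\begin{thm}
For all $n\ge2$, $\nu>0$ and $x>1$, the quotient
$$
\frac{P^{(\nu)}(w,z)}{x^{\nu-(n-1)/2}\,\mathcal P(d)}
$$
lies between $1-x^{-1}$ and $1-x^{-2\nu}$. For fixed $x$ it is a monotone function of $|\tilde w-\tilde z|$, and it tends to $1-x^{-2\nu}$ as $|\tilde w-\tilde z|\to\infty$.
\end{thm}

\begin{proof}
Insert (\ref{defH}) into (\ref{subord}) and substitute $\xi=x/t$. The quotient becomes the average of $H_\nu(\xi,x)$ with respect to the probability measure proportional to $\xi^{(n-3)/2}e^{-\xi\cosh d}K_\nu(\xi)^{-1}d\xi$. These measures decrease stochastically as $d$ increases, and they concentrate at $0$ as $d\to\infty$. All three assertions now follow from Theorem \ref{thm:mono}.
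\end{proof}

\section{Appendix}

\subsection*{Two estimates of $K_\nu$}

\begin{proof}[Proof of {\rm(\ref{Kzero})}]
For $\nu\ge1/2$ the formula
$$
z^\nu K_\nu(z)=\frac{\sqrt{\pi/2}\;e^{-z}}{\Gamma(\nu+1/2)}\int_0^\infty e^{-s}s^{\nu-1/2}(z+s/2)^{\nu-1/2}ds
$$
shows that the left-hand side is jointly continuous in $\nu$ and in $z$ with $\Re z\ge0$. Its value at $z=0$ is $2^{\nu-1}\Gamma(\nu)$. This proves (\ref{Kzero}) for bounded $\nu\ge1/2$.

For $0<\nu\le1/2$ we use $K_\nu=\pi(I_{-\nu}-I_\nu)/(2\sin\pi\nu)$ and the power series of $I_{\pm\nu}$. The two leading terms contribute
$$
\frac{\Gamma(1+\nu)}{2\nu}\Big(\frac2z\Big)^\nu\left[1-\frac{\Gamma(1-\nu)}{\Gamma(1+\nu)}\Big(\frac z2\Big)^{2\nu}\right]=\Gamma(1+\nu)\Big(\frac2z\Big)^\nu\big[\ell_\nu(r)+O(r^{2\nu})\big].
$$
By the mean value theorem in the index, the remaining terms contribute $O(r^{2-\nu}\log(1/r))$. Both error bounds are uniform in $\nu$. They are negligible by (\ref{ell}) and $\ell_\nu(r)\ge1-r$. The case $\nu=0$ follows by continuity.
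\end{proof}

\begin{proof}[Proof of {\rm(\ref{Kelem})}]
Let $\omega$ denote the sum in the last parentheses of (\ref{Kelem}). If $g\ge1$, then $\omega\approx\sqrt g$. So for $\nu$ larger than some absolute constant $\nu_1$ the claim follows from (\ref{Debye}).

Let $\nu\le\nu_1$. If $\xi\ge1$, then $e^{-g}((\nu+g)/\xi)^\nu\approx e^{-\xi}$ and $\omega\approx\sqrt\xi$, and we apply (\ref{Kbdd}). If $\xi\le1$, then $e^{-g}(\nu+g)^\nu\approx1$ and $\omega\approx\nu+1/\log(e+1/\xi)$. The claim then follows from (\ref{Kzero}) and (\ref{ell}) for small $\xi$, and from (\ref{Kbdd}) for the remaining $\xi$.
\end{proof}

\end{document}
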